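\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The error function transformation as a theta average]{The error function transformation as an average of the theta transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M06, 33B20; Secondary 11F27, 33C15.\\
\textit{Keywords and phrases.} Error function, Mordell integral, theta function, Riemann $\Xi$-function, confluent hypergeometric function.}

\begin{abstract}
A short proof is given of the identity of Dixit, Roy and Zaharescu that links the error functions $\erf$ and $\erfi$, an integral analogue of a partial theta function, and an integral containing the Riemann $\Xi$-function. All three members of the identity are shown to equal one integral of a theta function over $(0,\pi/2)$. The modular relation is then the substitution $\varphi\mapsto\pi/2-\varphi$, and the confluent hypergeometric function arises from Euler's integral. The proof uses no residues, no Parseval formula, no hypergeometric transformation and no asymptotic expansion.
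\end{abstract}
\maketitle

\section{Introduction}

Integrals of a Gaussian divided by $e^{cx}+d$ are named after Mordell, who worked out their modular behavior in \cite{mordell}. One such integral already occurs in Ramanujan's first letter to Hardy, and in \cite{ramanujan} Ramanujan connected it with the functions
\[
\xi(s):=\tfrac12s(s-1)\pi^{-s/2}\Gamma\left(\tfrac s2\right)\zeta(s),\qquad \Xi(t):=\xi\left(\tfrac12+it\right).
\]
Throughout, $\alpha$ and $\beta$ are positive numbers with $\alpha\beta=1$. Ramanujan's formula reads
\begin{align}\label{ram}
&\alpha^{\frac12}-4\pi\alpha^{\frac32}\int_0^\infty\frac{xe^{-\pi\alpha^2x^2}}{e^{2\pi x}-1}\,dx
=\beta^{\frac12}-4\pi\beta^{\frac32}\int_0^\infty\frac{xe^{-\pi\beta^2x^2}}{e^{2\pi x}-1}\,dx\nonumber\\
&=\frac{1}{4\pi^{3/2}}\int_0^\infty\Gamma\left(\frac{-1+it}{4}\right)\Gamma\left(\frac{-1-it}{4}\right)\Xi\left(\frac t2\right)\cos\left(\tfrac12t\log\alpha\right)dt.
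\end{align}

Dixit, Roy and Zaharescu \cite{drz} introduced a complex variable $z$ into \eqref{ram}. To state their result, let
\[
\erf(z):=\frac{2}{\sqrt\pi}\int_0^ze^{-u^2}\,du,\qquad \erfi(z):=\frac{2}{\sqrt\pi}\int_0^ze^{u^2}\,du=-i\erf(iz),
\]
write ${}_1F_1(a;c;w):=\sum_{n\ge0}\frac{(a)_nw^n}{(c)_n\,n!}$, and put
\begin{align*}
\omega(\alpha,z,s)&:=\alpha^{\frac12-s}e^{-\frac{z^2}{8}}\,{}_1F_1\left(1-\frac s2;\frac32;\frac{z^2}{4}\right),\\
\Delta(\alpha,z,s)&:=\omega(\alpha,z,s)+\omega(\alpha,z,1-s).
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{drz}}]\label{main}
For all $z\in\mathbb C$ and all $\alpha,\beta>0$ with $\alpha\beta=1$,
\begin{align}\label{maineq}
&\sqrt\alpha\,e^{\frac{z^2}{8}}\left(\erf\left(\frac z2\right)-4\int_0^\infty\frac{e^{-\pi\alpha^2x^2}\sin(\sqrt\pi\alpha xz)}{e^{2\pi x}-1}\,dx\right)\nonumber\\
&=\sqrt\beta\,e^{-\frac{z^2}{8}}\left(\erfi\left(\frac z2\right)-4\int_0^\infty\frac{e^{-\pi\beta^2x^2}\sinh(\sqrt\pi\beta xz)}{e^{2\pi x}-1}\,dx\right)\nonumber\\
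&=\frac{z}{8\pi^2}\int_0^\infty\Gamma\left(\frac{-1+it}{4}\right)\Gamma\left(\frac{-1-it}{4}\right)\Xi\left(\frac t2\right)\Delta\left(\alpha,z,\frac{1+it}{2}\right)dt.
\end{align}
\end{theorem}

Dividing by $z$ and letting $z\to0$ recovers \eqref{ram}. The only earlier proof of Theorem \ref{main} known to us is the one in \cite{drz}, which follows the method of \cite{dixit}. There the last integral is written as a line integral and moved across the pole of $\zeta(s)$. It is then expanded in a series whose terms are evaluated by Parseval's formula from two Mellin pairs. The series is summed by partial fractions, and the error function is identified from tables of integrals. The symmetry comes from Kummer's transformation, and convergence from Stirling's formula and the large-parameter asymptotics of ${}_1F_1$.

Our purpose is to replace that argument by a one-page computation. Let
\begin{equation}\label{theta}
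\Theta(y):=\frac1y-2\sum_{n=1}^\infty e^{-\pi n^2y^2}\qquad(y>0),
\end{equation}
and denote the first member of \eqref{maineq} by $E(z,\alpha)$. Everything follows from the next representation.

\begin{theorem}\label{average}
For all $z\in\mathbb C$ and $\alpha>0$,
\begin{equation}\label{avg}
E(z,\alpha)=\frac{z\sqrt\alpha}{\sqrt\pi}\int_0^{\pi/2}e^{-\frac{z^2}{8}\cos2\varphi}\,\Theta(\alpha\tan\varphi)\sin\varphi\,d\varphi.
\end{equation}
\end{theorem}

The reflection $\varphi\mapsto\pi/2-\varphi$ changes the sign of $\cos2\varphi$ and inverts $\tan\varphi$. So the first equality in \eqref{maineq} is just Jacobi's relation $\Theta(1/y)=y\Theta(y)$, integrated against a weight. For the second, we insert the classical Fourier integral for $\Theta$. The integral over $\varphi$ is then Euler's integral for ${}_1F_1$, and it supplies $\omega$ and both gamma factors at once.

Writing a Mordell integral as an integral of a theta function is a known device; see Zwegers \cite[Chapter 1]{zwegers}. The closest earlier work is that of Paris \cite{paris}. Using the confluent hypergeometric function $U$, he expressed the integrals
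\[
\int_0^\infty\frac{xe^{-\pi\alpha^2x^2}}{e^{2\pi x}-1}\,{}_1F_1\left(-k;\tfrac32;2\pi\alpha^2x^2\right)dx
\]
as integrals of a theta series against $(1-t)^k(1+t)^{-k-3/2}$. He then applied Jacobi's relation to estimate them and to reprove \cite[Corollary 1.8]{drz}. After Jacobi's relation and the substitution $t=\cot^2\varphi$, our formula \eqref{half} amounts to a generating function for his. He does not treat \eqref{maineq} itself or the integral containing $\Xi$. What we add is the direct derivation of \eqref{avg} and the observation that, through Euler's integral, it yields all of Theorem \ref{main}.

Section 2 collects the classical facts that we need. Both theorems are proved in Section 3, and Section 4 contains two remarks. No result of \cite{drz} is assumed, nor is \eqref{ram}.

\section{Nuts and bolts}

We use three elementary formulas. The first is the partial fraction expansion of $\coth\pi x$, in the form
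\begin{equation}\label{pf}
\frac{1}{e^{2\pi x}-1}=\frac{1}{2\pi x}-\frac12+\frac1\pi\sum_{n=1}^\infty\frac{x}{x^2+n^2}\qquad(x>0).
\end{equation}
The second is the derivative in $b$ of $\int_0^\infty e^{-ax^2}\cos bx\,dx=\frac12\sqrt{\pi/a}\,e^{-b^2/(4a)}$, namely
\begin{equation}\label{gauss}
\int_0^\infty xe^{-ax^2}\sin bx\,dx=\frac{b\sqrt\pi}{4a^{3/2}}\,e^{-\frac{b^2}{4a}}\qquad(a>0,\ b\in\mathbb C).
\end{equation}
The third is Euler's integral, which follows from the beta integral on expanding the exponential: for $\re a>0$, $\re b>0$ and $w\in\mathbb C$,
\begin{equation}\label{euler}
\int_0^{\pi/2}e^{w\sin^2\varphi}\sin^{2a-1}\varphi\,\cos^{2b-1}\varphi\,d\varphi=\frac{\Gamma(a)\Gamma(b)}{2\Gamma(a+b)}\,{}_1F_1(a;a+b;w).
\end{equation}

About the zeta function we need only the functional equation $\xi(s)=\xi(1-s)$ and the formula
\begin{equation}\label{zeta}
\zeta(s)=-s\int_0^\infty\{u\}u^{-s-1}\,du\qquad(0<\re s<1),
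\end{equation}
where $\{u\}$ is the fractional part of $u$; see \cite[Section 2.1]{titch}.

The following lemma is classical. Formula \eqref{inv} is the inverted form of Riemann's integral for $\xi$ that Hardy used in \cite{hardy} (see also \cite[Section 2.16]{titch}), and \eqref{jacobi} is Jacobi's relation. We include a proof for completeness. From now on,
\[
s=\frac{1+it}{2},\qquad t\in\mathbb R.
\]

\begin{lemma}\label{lem}
For $y>0$ we have $|1-\Theta(y)|\le1$,
\begin{equation}\label{inv}
\Theta(y)=\frac{1}{2\pi}\int_{-\infty}^\infty\frac{\xi(s)}{s(1-s)}\,y^{-s}\,dt,
\end{equation}
where the integral converges absolutely, and
\begin{equation}\label{jacobi}
\Theta(1/y)=y\,\Theta(y).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $1/y=4\pi y^2\int_0^\infty u^2e^{-\pi u^2y^2}du$ and $e^{-\pi n^2y^2}=2\pi y^2\int_n^\infty ue^{-\pi u^2y^2}du$ in \eqref{theta} gives
\[
\Theta(y)=4\pi y^2\int_0^\infty\{u\}\,ue^{-\pi u^2y^2}\,du.
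\]
Since $0\le\{u\}<1$, this shows that $0\le\Theta(y)\le2$. Integrating first over $y$ and using \eqref{zeta}, we get
\[
\int_0^\infty\Theta(y)y^{s-1}\,dy=2\pi^{-s/2}\,\Gamma\left(1+\frac s2\right)\int_0^\infty\{u\}u^{-s-1}\,du=\frac{2\xi(s)}{s(1-s)}.
\]
The case $t=0$, where the integrand is nonnegative, shows that the double integral converges absolutely. The middle expression is $O(t^{-2})$, because $|w(w+1)\Gamma(w)|\le\Gamma(\re w+2)$ for $w=1+s/2$. Fourier inversion, applied to the continuous integrable function $v\mapsto e^{v/2}\Theta(e^v)$, therefore gives \eqref{inv}. Replacing $t$ by $-t$ in \eqref{inv} interchanges $s$ and $1-s$, which gives \eqref{jacobi}.
\end{proof}

\section{The error function transformation}

\begin{proof}[Proof of Theorem \ref{average}]
For $x>0$, termwise integration of \eqref{theta} produces the right side of \eqref{pf}, so that
\begin{equation}\label{mix}
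\frac{1}{e^{2\pi x}-1}=x\int_0^\infty e^{-\pi x^2y^2}\bigl(1-\Theta(y)\bigr)\,y\,dy.
\end{equation}
Multiply by $4e^{-\pi\alpha^2x^2}\sin(\sqrt\pi\alpha xz)$ and integrate over $x>0$. The double integral converges absolutely, since $|1-\Theta|\le1$ and $x\int_0^\infty e^{-\pi x^2y^2}y\,dy=1/(2\pi x)$. Integrating first over $x$ by \eqref{gauss}, and then setting $y=\alpha\tan\varphi$, we find
\begin{align}\label{half}
&4\int_0^\infty\frac{e^{-\pi\alpha^2x^2}\sin(\sqrt\pi\alpha xz)}{e^{2\pi x}-1}\,dx\nonumber\\
&\qquad=\frac{z}{\sqrt\pi}\int_0^\infty\exp\left(-\frac{\alpha^2z^2}{4(\alpha^2+y^2)}\right)\bigl(1-\Theta(y)\bigr)\frac{\alpha y\,dy}{(\alpha^2+y^2)^{3/2}}\nonumber\\
&\qquad=\frac{z}{\sqrt\pi}\int_0^{\pi/2}e^{-\frac{z^2}{4}\cos^2\varphi}\bigl(1-\Theta(\alpha\tan\varphi)\bigr)\sin\varphi\,d\varphi.
\end{align}
The term $1$ contributes exactly $\erf(z/2)$, as one sees by putting $u=\frac z2\cos\varphi$ in the definition of $\erf$. Subtracting \eqref{half} from $\erf(z/2)$ and multiplying by $\sqrt\alpha\,e^{z^2/8}$ gives \eqref{avg}.
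\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second member of \eqref{maineq} is $-iE(iz,\beta)$. By \eqref{avg} and the substitution $\varphi\mapsto\pi/2-\varphi$,
\[
-iE(iz,\beta)=\frac{z\sqrt\beta}{\sqrt\pi}\int_0^{\pi/2}e^{-\frac{z^2}{8}\cos2\varphi}\,\Theta(\beta\cot\varphi)\cos\varphi\,d\varphi.
\]
By \eqref{jacobi} we have $\sqrt\beta\,\Theta(\beta\cot\varphi)\cos\varphi=\sqrt\alpha\,\Theta(\alpha\tan\varphi)\sin\varphi$, so this integral is the one in \eqref{avg}. This proves the first equality.

Next insert \eqref{inv} in \eqref{avg}. Since $|(\tan\varphi)^{-s}\sin\varphi|\le1$, the double integral converges absolutely. With $\cos2\varphi=1-2\sin^2\varphi$, we obtain
\[
E(z,\alpha)=\frac{ze^{-\frac{z^2}{8}}}{2\pi^{3/2}}\int_{-\infty}^\infty\frac{\xi(s)\,\alpha^{\frac12-s}}{s(1-s)}\int_0^{\pi/2}e^{\frac{z^2}{4}\sin^2\varphi}\sin^{1-s}\varphi\,\cos^s\varphi\,d\varphi\,dt.
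\]
Apply \eqref{euler} with $a=1-\frac s2$ and $b=\frac{1+s}{2}$. Here $2\Gamma(a+b)=\sqrt\pi$ and $\Gamma(a)\Gamma(b)=\frac14s(1-s)\Gamma(-\frac s2)\Gamma(\frac{s-1}{2})$. Hence
\[
E(z,\alpha)=\frac{z}{8\pi^2}\int_{-\infty}^\infty\Gamma\left(\frac{s-1}{2}\right)\Gamma\left(-\frac s2\right)\xi(s)\,\omega(\alpha,z,s)\,dt,
\]
and the integral converges absolutely by Fubini's theorem. The factor in front of $\omega$ equals $\Gamma(\frac{-1+it}{4})\Gamma(\frac{-1-it}{4})\Xi(\frac t2)$, which is even in $t$. Combining the contributions of $t$ and $-t$ turns $\omega$ into $\Delta$ and gives the last member of \eqref{maineq}.
\end{proof}

\section{Concluding remarks}

1. The reflection argument used only the relation $f(1/y)=yf(y)$ for $f=\Theta$. The function $1+1/y$ satisfies it too, and this accounts for the second transformation of Dixit, Roy and Zaharescu \cite[Theorem 1.2]{drz}. Indeed, adding $1=2x\int_0^\infty e^{-\pi x^2y^2}dy$ to \eqref{mix} replaces its left side by $1/(1-e^{-2\pi x})$ and replaces $1-\Theta(y)$ by $1-\Theta(y)+2/y$. The proof of Theorem \ref{average} then shows that
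\[
E^*(z,\alpha):=\sqrt\alpha\,e^{\frac{z^2}{8}}\left(\erf\left(\frac z2\right)+4\int_{-\infty}^0\frac{e^{-\pi\alpha^2x^2}\sin(\sqrt\pi\alpha xz)}{e^{2\pi x}-1}\,dx\right)
\]
is given by \eqref{avg} with $2(1+1/y)-\Theta(y)$ in place of $\Theta(y)$. Hence $E^*(z,\alpha)=-iE^*(iz,\beta)$, which is that transformation.

\medskip

2. One could also shorten the argument of \cite{drz} by taking a Mellin transform in $\alpha$, as Ramanujan in effect does for \eqref{ram}. This avoids the shift of contour. It still calls for the Mellin transforms of $e^{-x^2}\sin xz$ and $1/(e^x-1)-1/x$, an integral representation of $\erf$, the duplication formula and Kummer's transformation. None of these is needed above, because the integrand in \eqref{maineq} has been split differently. Its two factors, $\xi(s)/(s(1-s))$ and an Euler integral, are each visibly invariant under $(s,\alpha,z)\mapsto(1-s,\beta,iz)$.

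\begin{thebibliography}{00}

\bibitem{dixit}
A.~Dixit, \emph{Analogues of the general theta transformation formula}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{143} (2013), 371--399.

\bibitem{drz}
A.~Dixit, A.~Roy and A.~Zaharescu, \emph{Error functions, Mordell integrals and an integral analogue of a partial theta function}, Acta Arith. \textbf{177} (2017), 1--37; arXiv:1605.08904.

\bibitem{hardy}
G.~H.~Hardy, \emph{Sur les z\'eros de la fonction $\zeta(s)$ de Riemann}, C. R. Acad. Sci. Paris \textbf{158} (1914), 1012--1014.

\bibitem{mordell}
L.~J.~Mordell, \emph{The definite integral $\int_{-\infty}^{\infty}\frac{e^{at^2+bt}}{e^{ct}+d}\,dt$ and the analytic theory of numbers}, Acta Math. \textbf{61} (1933), 323--360.

\bibitem{paris}
R.~B.~Paris, \emph{A note on an integral of Dixit, Roy and Zaharescu}, arXiv:1804.07527 (2018).

\bibitem{ramanujan}
S.~Ramanujan, \emph{New expressions for Riemann's functions $\xi(s)$ and $\Xi(t)$}, Quart. J. Math. \textbf{46} (1915), 253--260.

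\bibitem{titch}
E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Clarendon Press, Oxford, 1986.

\bibitem{zwegers}
S.~P.~Zwegers, \emph{Mock Theta Functions}, Ph.D. thesis, Universiteit Utrecht, 2002; arXiv:0807.4834.

\end{thebibliography}
\end{document}
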